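\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Glasner property and IC-rigidity for nonlinear actions on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action on a compact metric space is Glasner if every infinite set has arbitrarily dense images. It is IC-rigid if the whole space is its only infinite invariant random compact. We give a criterion for both properties in terms of stationary random measures. It requires no description of the orbits of pairs of points. We verify it for every uniformly expanding semi-group of area-preserving diffeomorphisms of a closed connected surface, and in every dimension under a moment condition on the derivative. Consequently, every closed connected manifold of dimension at least two carries finitely generated volume-preserving actions that remain uniformly Glasner and IC-rigid under all $C^1$-small volume-preserving perturbations. For all these actions, random products of the generators equidistribute every non-atomic measure, however thin its support.
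\end{abstract}

\maketitle

\section{Introduction}

Let a semi-group $G$ act by continuous maps on a compact metric space $X$. Glasner \cite{Gl} proved that an infinite subset of the circle has arbitrarily dense integer dilates. Accordingly, the action is said to be \emph{Glasner} if, given $\varepsilon>0$, each infinite $A\subseteq X$ has an $\varepsilon$-dense image $gA$. It is \emph{uniformly Glasner} if this holds for each $A$ with at least $k(\varepsilon)$ points. Berend--Peres \cite{BP} and Alon--Peres \cite{AP} made Glasner's theorem quantitative. Dong \cite{Do1,Do2} and Bulinski--Fish \cite{BF} extended it to linear actions on tori and to actions on homogeneous spaces.

Kra and Schmieding \cite{KS1} introduced a measure-theoretic companion. An \emph{invariant random compact} is a $G$-invariant probability measure on the space $\K(X)$ of nonempty compact subsets of $X$. The action is \emph{IC-rigid} if $\delta_X$ is the only one carried by infinite sets. For examples see \cite{KS2,KKL}. Fish and Sanadhya \cite{FS} showed that both properties follow from decay of pair correlations. They verified this decay for Zariski-dense actions on compact homogeneous spaces, using the Benoist--Quint classification \cite{BQ} of orbit closures in $X\times X$.

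On manifolds, these arguments rest on characters or on homogeneity of the orbit closures of pairs. Neither tool survives a perturbation of the generators. We show that the two properties do survive, and that they hold for a large class of actions with no algebraic structure.

Let $\mu$ be a finitely supported probability measure on $G$, and put $\mu_N=\frac1N\sum_{n=1}^N\mu^{*n}$. A probability measure $\Pi$ on a $G$-space is \emph{stationary} if $\int g\Pi\,d\mu(g)=\Pi$. Let $\Pc(X)$ be the space of Borel probability measures on $X$, and let $D$ be a metric for its weak-$*$ topology. Our criterion is the following.

\begin{thm}\label{thm:criterion}
Let $m\in\Pc(X)$ have full support, and assume:
\begin{enumerate}[leftmargin=2.5em]
\item[\textup{(S)}] $\displaystyle\omega(r):=\sup_{x\ne y}\,\limsup_{N\to\infty}\mu_N\{g:\dist(gx,gy)<r\}$ tends to $0$ as $r\to0$.
\item[\textup{(R)}] No stationary measure on $\Pc(X)$ other than $\delta_m$ is carried by non-atomic measures.
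\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item For each $\varepsilon>0$ there is $\delta>0$ such that every $\rho\in\Pc(X)$ with no atom heavier than $\delta$ satisfies
\[
\limsup_{N\to\infty}\mu_N\{g:D(g\rho,m)\ge\varepsilon\}\le\varepsilon .
\]
\item The action is uniformly Glasner. Moreover, for every infinite $A\subseteq X$ and $\varepsilon>0$,
\[
\lim_{N\to\infty}\mu_N\{g:gA\text{ is $\varepsilon$-dense}\}=1 .
\]
\item The only stationary measure on $\K(X)$ carried by infinite sets is $\delta_X$. In particular, the action is IC-rigid.
\end{enumerate}
\end{thm}

Now let $M$ be a closed connected manifold with a smooth positive probability density $m$. Let $\Diff_m(M)$ be the group of $C^\infty$ diffeomorphisms preserving $m$. It acts on vectors by $fv=Df(v)$ and on covectors by $f\xi=\xi\circ(Df)^{-1}$. A finitely supported probability measure $\mu$ on $\Diff_m(M)$ is \emph{uniformly expanding} if, for some $n\geq1$,
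\[
\inf_{v\in TM,\ |v|=1}\int\log|fv|\,d\mu^{*n}(f)>0 .
\]
On surfaces this standard hypothesis is all that we need.

\begin{thm}\label{thm:surface}
Let $M$ be a closed connected surface, and let $\mu$ be a finitely supported, uniformly expanding probability measure on $\Diff_m(M)$. Then conclusions \textup{(a)--(c)} of Theorem~\ref{thm:criterion} hold. In particular, the semi-group generated by $\supp\mu$ is uniformly Glasner and IC-rigid.
\end{thm}

Uniform expansion is a $C^1$-open condition. By Furstenberg's theorem on random matrix products, it holds on $\T^2$ when $\supp\mu$ generates a non-elementary subgroup of $\mathrm{SL}_2(\Z)$. So Theorem~\ref{thm:surface} covers all small area-preserving perturbations of these actions. An example is the semi-group generated by
\[
(x,y)\mapsto(x+y+t\sin2\pi y,\ y),\qquad (x,y)\mapsto(x,\ y+x+t\sin 2\pi x)
\]
for small $t$. Uniform expansion has also been established for random perturbations of standard maps \cite{Ch} and for many automorphism groups of K3 surfaces \cite{CD}.

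In higher dimensions we use a quantitative form of expansion. Let $E$ be $TM$ or $T^*M$, and let $\alpha>0$. Call $\mu$ \emph{$\alpha$-expanding on $E$} if, for some $n\ge1$,
\begin{equation}\label{eq:moment}
\sup_{v\in E,\ |v|=1}\int|fv|^{-\alpha}\,d\mu^{*n}(f)<1 .
\end{equation}

\begin{thm}\label{thm:alldim}
Let $M$ be closed and connected, of dimension $d\ge2$. Let $\mu$ be a finitely supported probability measure on $\Diff_m(M)$ that is $\alpha$-expanding on $TM$ and $\beta$-expanding on $T^*M$, where $\alpha+\beta>d$. Then conclusions \textup{(a)--(c)} of Theorem~\ref{thm:criterion} hold.
\end{thm}

This hypothesis is also $C^1$-open, and we show that it can be met on every manifold.

\begin{cor}\label{cor:robust}
Let $M$ be closed and connected, of dimension at least $2$, and let $\mathcal U\subseteq\Diff_m(M)$ be nonempty and open. There are $f_1,\dots,f_k\in\mathcal U$ such that any $g_1,\dots,g_k\in\Diff_m(M)$ sufficiently $C^1$-close to them generate a uniformly Glasner and IC-rigid action.
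\end{cor}

To our knowledge, these are the first actions on manifolds shown to keep either property under all small volume-preserving perturbations.

The closest earlier results concern either single points or sets of positive dimension. For uniformly expanding actions on surfaces, Brown--Rodriguez Hertz \cite{BRH} and Chung \cite{Ch} classified stationary measures and orbit closures in $M$. DeWitt and Dolgopyat \cite{DD1} proved exponential mixing and equidistribution of curves. For stochastic flows, Dolgopyat, Kaloshin and Koralov \cite{DKK} equidistributed measures of positive dimension. Our theorems make no assumption on dimension, and (b) applies to arbitrarily lacunary sequences.

Several ingredients are borrowed. The deep input to Theorem~\ref{thm:surface} is the skew-product theorem of \cite{BRH}, which we apply over a random walk on $\Pc(M)$. Theorem~\ref{thm:alldim} does not use it. The function $\dist^{-\alpha}$ is the usual Margulis function for the diagonal; see \cite{BS,DKK,BQ,Ch,CD}. The use of the symbol $|\xi|^{-\beta}$ comes from the essential spectral gap of DeWitt and Dolgopyat \cite{DD2}. Equivariant families of measures were used to study invariant random compacts in \cite{Sc}. Uniformly expanding measures supported in a prescribed open set were constructed by Potrie \cite{Po} and Elliott Smith \cite{ES}.

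\subsection{Open questions}
Our method needs expansion in every direction. It does not settle the questions in \cite{FS} about the semi-group $\{p^aq^b\}$ on the circle or about $\Z^d$-actions. It suggests two others.

\begin{quest}
Does Theorem~\ref{thm:surface} hold in every dimension under the expansion hypotheses used in \cite{BEFRH} to classify stationary measures on $M$?
\end{quest}

\begin{quest}
In Theorem~\ref{thm:surface}, can $k(\varepsilon)$ be taken polynomial in $1/\varepsilon$?
\end{quest}

\subsection{Structure of the paper}
Section~\ref{sec:back} fixes notation, and Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. Section~\ref{sec:alldim} verifies (S), shows that stationary random distributions are constant, and deduces Theorem~\ref{thm:alldim} and Corollary~\ref{cor:robust}. Section~\ref{sec:surface} proves Theorem~\ref{thm:surface}.

\section{Background and notation}\label{sec:back}

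The semi-group acts on $\Pc(X)$ by push-forward and on $X\times X$ diagonally. We write $\Delta$ for the diagonal of $X\times X$, and put $\Delta_r=\{(x,y):\dist(x,y)<r\}$. Since $\Delta_r$ is open, the function $(\rho,\rho')\mapsto\rho\otimes\rho'(\Delta_r)$ is lower semicontinuous. A measure $\rho$ is non-atomic exactly when $\rho\otimes\rho(\Delta)=0$. On a compact $G$-space the stationary measures form a closed set. For any point $y$, this set contains every limit point of $\int\delta_{gy}\,d\mu_N(g)$.

On $M$ we fix a Riemannian metric whose volume is $m$. We identify measures with distributions by means of $m$. Then $f\in\Diff_m(M)$ acts by $U_fu=u\circ f^{-1}$, which is unitary on $L^2(m)$ and bounded on each Sobolev space $H^s$.

We record three elementary facts about expansion.
\begin{enumerate}[label=(E\arabic*),leftmargin=3em]
\item\label{E1} If $\mu$ is $\alpha$-expanding on $E$, then iterating \eqref{eq:moment} gives $C>0$ and $\theta<1$ with
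\[
\int|fv|^{-\alpha}\,d\mu^{*n}(f)\le C\theta^n|v|^{-\alpha}\qquad(n\ge1,\ v\ne0).
\]
By Jensen's inequality, $\mu$ is also $\alpha'$-expanding for $0<\alpha'<\alpha$.
\item\label{E2} A uniformly expanding measure is $\alpha$-expanding on $TM$ for small $\alpha$. Indeed, $e^{-\alpha t}=1-\alpha t+O(\alpha^2)$ for bounded $t$.
\item\label{E3} On a surface, $\alpha$-expansion on $TM$ and on $T^*M$ are equivalent. Indeed, contraction with the area form identifies vectors with covectors isometrically, and equivariantly up to sign.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that (a) fails for some $\varepsilon$, and let $\mathcal B=\{\rho:D(\rho,m)\ge\varepsilon\}$. For each $j$ there is a measure $\rho_j$, with no atom heavier than $1/j$, such that $\mu_N\{g:g\rho_j\in\mathcal B\}>\varepsilon$ for infinitely many $N$. Let $\Pi_j$ be a limit point of $\int\delta_{g\rho_j}\,d\mu_N(g)$ along those $N$. It is stationary, and $\Pi_j(\mathcal B)\ge\varepsilon$ because $\mathcal B$ is closed.

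We have $\rho_j\otimes\rho_j(\Delta)\le1/j$. Lower semicontinuity and the reverse Fatou lemma therefore give
\[
\int\rho\otimes\rho(\Delta_r)\,d\Pi_j(\rho)
\le\limsup_{N\to\infty}\iint\mu_N\{g:(gx,gy)\in\Delta_r\}\,d\rho_j(x)\,d\rho_j(y)
\le\frac1j+\omega(r).
\]
Let $\Pi$ be a limit point of $(\Pi_j)$. Then $\Pi$ is stationary, $\Pi(\mathcal B)\ge\varepsilon$, and $\int\rho\otimes\rho(\Delta_r)\,d\Pi\le\omega(r)$ for every $r>0$. By (S), $\Pi$ is carried by non-atomic measures. By (R), $\Pi=\delta_m$. This contradicts $\Pi(\mathcal B)\geq\varepsilon$ and proves (a).

For (b), fix $\varepsilon>0$ and cover $X$ by finitely many open balls of radius $\varepsilon/2$. Each has positive $m$-measure. So for all small $\eta>0$, every $\rho$ with $D(\rho,m)<\eta$ charges each ball and has $\varepsilon$-dense support. Let $\delta$ be given by (a) for such an $\eta<1$. If $A$ contains $k\ge1/\delta$ points, apply (a) to the uniform measure on these points. We obtain
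\[
\liminf_{N\to\infty}\mu_N\{g:gA\text{ is $\varepsilon$-dense}\}\ge1-\eta>0 .
\]
This is the uniform Glasner property. If $A$ is infinite, we may let $\eta\to0$.

For (c) we argue as in \cite{FS}. Let $\nu$ be a stationary measure on $\K(X)$ carried by infinite sets, and let $\K_\varepsilon$ be the set of $\varepsilon$-dense compact sets. Stationarity gives
\[
\nu(\K_\varepsilon)=\int\mu_N\{g:gK\in\K_\varepsilon\}\,d\nu(K).
\]
By (b) and dominated convergence, the right side tends to $1$. Hence $\nu(\K_\varepsilon)=1$ for every $\varepsilon$, that is, $\nu=\delta_X$. Invariant measures are stationary, so the action is IC-rigid.
\end{proof}

\section{Expanding actions in arbitrary dimension}\label{sec:alldim}

\subsection{Separation of pairs}

\begin{prop}\label{prop:sep}
Let $\mu$ be $\alpha$-expanding on $TM$. There is a constant $C_0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
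\item $\omega(r)\le C_0r^\alpha$ for all $r>0$. In particular, \textup{(S)} holds.
\item Every stationary measure $\lambda$ on $M\times M$ with $\lambda(\Delta)=0$ satisfies $\lambda(\Delta_r)\le C_0r^\alpha$ for all $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\neq y$ put $V(x,y)=\dist(x,y)^{-\alpha}$, and let $QV(x,y)=\int V(fx,fy)\,d\mu(f)$. Take $n$ as in \eqref{eq:moment}. For $y=\exp_x(tv)$ with $|v|=1$, the ratio $\dist(fx,fy)/\dist(x,y)$ tends to $|fv|$ as $t\to0$, uniformly in $v$. So there is $\theta<1$ with $Q^nV\le\theta V$ near the diagonal. The generators are bi-Lipschitz, so $Q^nV$ is bounded away from the diagonal and $QV\le CV$ everywhere.

Thus $Q^nV\le\theta V+C$. Iterating gives $\limsup_jQ^jV(x,y)\le C_0$ for all $x\ne y$, with $C_0$ independent of $x$ and $y$. Markov's inequality gives (i). For (ii), write
\[
\lambda(\Delta_r)=\int\mu_N\{f:(fx,fy)\in\Delta_r\}\,d\lambda(x,y),
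\]
and apply the reverse Fatou lemma.
\end{proof}

\subsection{Stationary random distributions}

Let $\Lambda$ be the square root of the positive Laplacian, with eigenvalues $\lambda_j$ and orthonormal eigenfunctions $e_j$. We use three standard facts about the class $\Psi_h^k$ of semiclassical pseudodifferential operators of order $k$; see \cite[Chapter 14]{Zw} and \cite[Appendix E]{DZ}.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item Let $a\in C^\infty[0,\infty)$ be constant near $0$ and a classical symbol of order $k$ at infinity. Then $a(h\Lambda)\in\Psi_h^k$. Its principal symbol is $a(|\xi|)$, and its wavefront set lies in $\{\xi:|\xi|\in\supp a\}$.
\item If $A\in\Psi_h^k$ has principal symbol $\sigma$, then $U_f^{-1}AU_f\in\Psi_h^k$ has principal symbol $\xi\mapsto\sigma(f\xi)$. The wavefront set transforms in the same way.
\item (Sharp G\aa rding inequality.) If $T\in\Psi_h^{-2s}$ is symmetric with non-negative principal symbol, then $\langle Tu,u\rangle\ge-Ch\,\|(1+h^2\Lambda^2)^{-s/2}u\|_{L^2}^2$.
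\end{enumerate}

\begin{prop}\label{prop:const}
Let $\mu$ be $\beta$-expanding on $T^*M$, and put $s=\beta/2$. Let $\Pi$ be a stationary probability measure on $H^{-s}$ with $\int\|u\|_{H^{-s}}^2\,d\Pi(u)<\infty$. Then $\Pi$-almost every $u$ is a constant function.
\end{prop}

\begin{proof}
Replacing $\mu$ by a convolution power, we may assume that
\[
\int|f\xi|^{-\beta}\,d\mu(f)\le\theta|\xi|^{-\beta}\qquad(\xi\neq0)
\]
for some $\theta<1$. For $R>0$ put
\[
\mathcal E(R)=\sum_{\lambda_j\ge R}\lambda_j^{-\beta}\int|\langle u,e_j\rangle|^2\,d\Pi(u).
\]
This function is bounded by hypothesis. We first show that it decays faster than every power of $R$.

Choose a smooth, concave, non-decreasing $\Phi$ on $[0,\infty)$ with $\Phi(t)=t$ on $[0,1]$ and $\Phi$ constant on $[2,\infty)$. Put $a(t)=\Phi(t^{-\beta})$. This function is constant near $0$ and equals $t^{-\beta}$ for $t\ge1$. By Jensen's inequality,
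\[
b(\xi):=a(|\xi|)-\int a(|f\xi|)\,d\mu(f)\ \ge\ \Phi(|\xi|^{-\beta})-\Phi(\theta|\xi|^{-\beta}).
\]
So $b\ge0$ everywhere, and $b(\xi)\ge(1-\theta)|\xi|^{-\beta}$ for $|\xi|\ge1$. Choose a smooth $a_0$ that vanishes on $[0,1]$ and satisfies $0\le a_0(t)\le(1-\theta)t^{-\beta}$, with equality on the right for $t\ge2$. Define
\[
T_h=a(h\Lambda)-\int U_f^{-1}a(h\Lambda)U_f\,d\mu(f)-a_0(h\Lambda).
\]
By (P1) and (P2), $T_h\in\Psi_h^{-\beta}$ is symmetric, with principal symbol $b(\xi)-a_0(|\xi|)\ge0$.

Subtracting the constant $a(0)$ from $a$ does not change $T_h$. Hence the wavefront set of $T_h$ lies in $\{|\xi|\ge4c\}$ for some $c>0$. Let $0\le\chi\le1$ be smooth, equal to $0$ on $[0,c]$ and to $1$ on $[2c,\infty)$. Then $T_h-\chi(h\Lambda)T_h\chi(h\Lambda)$ is smoothing, with norm $O(h^\infty)$ between any two Sobolev spaces. Applying (P3) to $\chi(h\Lambda)u$ gives, for every $k$ and all small $h$,
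\begin{equation}\label{eq:garding}
\langle T_hu,u\rangle\ge-Ch\sum_{\lambda_j\ge c/h}(h\lambda_j)^{-\beta}|\langle u,e_j\rangle|^2-C_kh^k\|u\|_{H^{-s}}^2 .
\end{equation}

Now integrate against $\Pi$. The first two terms of $T_h$ have finite integrals, and these cancel because $\Pi$ is stationary and $U_f^{-1}=U_f^*$. Therefore
\[
\int\langle T_hu,u\rangle\,d\Pi=-\int\langle a_0(h\Lambda)u,u\rangle\,d\Pi\le-(1-\theta)h^{-\beta}\mathcal E(2/h).
\]
Comparison with \eqref{eq:garding} yields
\[
(1-\theta)\,\mathcal E(2/h)\le Ch\,\mathcal E(c/h)+C_k'h^k .
\]
Starting from the boundedness of $\mathcal E$, induction gives $\mathcal E(R)=O(R^{-k})$ for every $k$. So $\Pi$-almost every $u$ lies in every Sobolev space, and is smooth.

Finally, let $(u,x,f)$ have law $\Pi\otimes m\otimes\mu^{*n}$. Since $\Pi$ is stationary and $m$ is invariant, $(U_fu,fx)$ has law $\Pi\otimes m$. The differential of $U_fu$ at $fx$ is the covector $f(du_x)$. Hence for every $L>0$,
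\[
\Pi\otimes m\,\{0<|du_x|\le L\}=\int_{\{du_x\ne0\}}\mu^{*n}\{f:|f(du_x)|\le L\}\,d(\Pi\otimes m).
\]
By \ref{E1} and Markov's inequality, the integrand tends to $0$ pointwise as $n\to\infty$. So $du_x=0$ almost everywhere. Since $M$ is connected, almost every $u$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alldim}}

\begin{proof}[Proof of Theorem~\ref{thm:alldim}]
By \ref{E1} we may assume $\beta<d$, keeping $\alpha+\beta>d$. Condition (S) is Proposition~\ref{prop:sep}(i).

To check (R), let $\Pi$ be a stationary measure on $\Pc(M)$ carried by non-atomic measures. Then $\lambda=\int\rho\otimes\rho\,d\Pi(\rho)$ is a stationary measure on $M\times M$ with $\lambda(\Delta)=0$. So $\lambda(\Delta_r)\le C_0r^\alpha$ by Proposition~\ref{prop:sep}(ii). The kernel of $(1+\Lambda^2)^{-\beta/2}$ is non-negative and bounded by $C\dist(x,y)^{\beta-d}$. Since $d-\beta<\alpha$,
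\[
\int\|\rho\|_{H^{-\beta/2}}^2\,d\Pi(\rho)\le C\int\dist(x,y)^{\beta-d}\,d\lambda(x,y)<\infty .
\]
By Proposition~\ref{prop:const}, almost every $\rho$ has constant density, so $\Pi=\delta_m$. Theorem~\ref{thm:criterion} now applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Let $d=\dim M$ and $\alpha=2d/3$. Since \eqref{eq:moment} is $C^1$-open, Theorem~\ref{thm:alldim} reduces us to finding a finitely supported measure on $\mathcal U$ that is $\alpha$-expanding on both $TM$ and $T^*M$. Let $E^\times$ denote either bundle with its zero section removed.

A divergence-free vector field can have any value and any trace-free derivative at a given point. To see this, work in a chart where $m$ is Lebesgue measure. An affine divergence-free field corresponds there to an exact $(d-1)$-form, and we cut off a primitive of that form. As $d\ge2$, the lifts of such fields span every tangent space of $E^\times$. By compactness and homogeneity, finitely many fields $Y_1,\dots,Y_\ell$ suffice for both bundles.

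Fix $f_*\in\mathcal U$, and put $f_t=f_*\circ\exp(t_1Y_1)\circ\dots\circ\exp(t_\ell Y_\ell)$. For $t$ in a small ball $B\subset\mathbb R^\ell$ about $0$, we have $f_t\in\mathcal U$, and $t\mapsto f_tv$ is a submersion $B\to E^\times$ for every $v\in E^\times$. Let $w$ be a smooth probability density with compact support in $B$.

Consider the functions on $E^\times$ that are positively homogeneous of degree $-\alpha$. Give them the $L^{3/2}$ norm of the unit sphere bundle. The spherical integral of a function homogeneous of degree $-d$ is invariant under linear maps of determinant $\pm1$. Hence each map $\phi\mapsto\phi\circ f_t$ is an isometry. The operator
\[
P\phi(v)=\int\phi(f_tv)\,w(t)\,dt
\]
therefore has norm at most $1$. By the submersion property it has a smooth kernel on the sphere bundle. So $P$ is compact, and maps $L^{3/2}$ boundedly into the continuous functions.

Suppose that $\|P\|=1$. The norm is then attained at some $\phi\ne0$. By strict convexity, $\phi\circ f_t=P\phi$ for almost every $t$ with $w(t)>0$. So $\phi$ may be taken continuous, and then $\phi(f_tv)=P\phi(v)$ for all $v$ and all $t$ with $w(t)>0$. By the submersion property $\phi$ is locally constant on $E^\times$. Being homogeneous of degree $-\alpha$, it vanishes, a contradiction.

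Thus $\|P\|<1$. Consequently $P^n(|\cdot|^{-\alpha})\to0$ uniformly on the sphere bundle, for both choices of $E$. This is \eqref{eq:moment} for the law of $f_t$ and some $n$. The integrand in \eqref{eq:moment} is jointly continuous in $v$ and the parameters, which range over compact sets. So the inequality persists when $w\,dt$ is replaced by a sufficiently close finitely supported measure.
\end{proof}

\section{Uniformly expanding actions on surfaces}\label{sec:surface}

In this section $M$ is a closed connected surface. Uniform expansion gives \eqref{eq:moment} only for small exponents, so the energy estimate in the proof of Theorem~\ref{thm:alldim} is not available. We use measure rigidity in its place.

\subsection{Measure rigidity result of Brown--Rodriguez Hertz}

Let $\vartheta$ be an invertible ergodic transformation of a Polish probability space $(\Omega,\PP)$. Let $\zeta\mapsto f_\zeta$ be a measurable map from $\Omega$ to a finite set of $C^2$ diffeomorphisms of $M$, and put
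\[
F(\zeta,x)=(\vartheta\zeta,f_\zeta x).
\]
Let $\hat\nu=\int\delta_\zeta\otimes\nu_\zeta\,d\PP(\zeta)$ be an ergodic $F$-invariant measure. It is \emph{hyperbolic} if its fiberwise Lyapunov exponents satisfy $\lambda^-<0<\lambda^+$. In that case we write $E^s(\zeta,x)$ for the stable direction. The measure is \emph{fiberwise SRB} if the conditional measures of $\nu_\zeta$ on unstable manifolds are absolutely continuous with respect to length.

Part (i) below is the general skew-product theorem of \cite[Section 4]{BRH}. Part (ii) is contained in \cite[Theorem 3.4]{BRH}.

\begin{thm}[Brown--Rodriguez Hertz]\label{thm:BRH}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Suppose that $\hat\nu$ is hyperbolic and that almost every $\nu_\zeta$ is non-atomic. Let $\F$ be a sub-$\sigma$-algebra on $\Omega$ with $\vartheta\F\subseteq\F$, for which $\zeta\mapsto f_{\vartheta^{-1}\zeta}$ and $\zeta\mapsto\nu_\zeta$ are measurable. Then either $E^s$ is measurable with respect to the $\hat\nu$-completion of $\F\otimes\mathcal B_M$, or $\hat\nu$ is fiberwise SRB.
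\item Let $\mu$ be a finitely supported probability measure on $\Diff_m(M)$. Let $\nu$ be an ergodic stationary measure on $M$ with exponents $\lambda^-<0<\lambda^+$. Then $\nu$ is finitely supported, or its stable direction depends only on the point of $M$, or $\nu\ll m$.
\end{enumerate}
\end{thm}

We also use absolute continuity of the stable lamination for random maps \cite[Chapter III]{LQ}, in the following form.

\begin{enumerate}[leftmargin=3em]
\item[(AC)] Suppose that $m$ has non-zero exponents for $\mu$. There is a set $\mathcal R$ of full $\mu^{\N}\otimes m$-measure with this property. Let $\mathbf f=(f_0,f_1,\dots)$, let $\gamma$ be a $C^1$ curve, and let $S\subseteq\gamma$ be a Borel set of positive length. Assume that for each $x\in S$ we have $(\mathbf f,x)\in\mathcal R$ and $\gamma$ is transverse to the stable direction at $x$. Then the union of the stable manifolds of $\mathbf f$ through $S$ contains a set of positive area.
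\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:surface}}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By \ref{E2} and \ref{E3}, $\mu$ is $\alpha$-expanding on both $TM$ and $T^*M$ for some $\alpha>0$. So (S) holds, and Propositions~\ref{prop:sep} and~\ref{prop:const} are available. It remains to prove (R). Let $\Pi$ be a stationary measure on $\Pc(M)$ carried by non-atomic measures. By ergodic decomposition we may assume that $\Pi$ is ergodic.

\smallskip
\emph{Step 1: the skew product.}
Let $\Omega$ be the compact space of sequences $\zeta=(f_n,\rho_n)_{n\in\Z}$ with $f_n\in\supp\mu$, $\rho_n\in\Pc(M)$ and $\rho_{n+1}=f_n\rho_n$. Let $\vartheta$ be the shift, and put $f_\zeta=f_0$. Let $\PP$ be the law of the stationary random walk with $\rho_0\sim\Pi$, and let $\F$ be generated by $\rho_0$ and $(f_n)_{n<0}$. Then $\vartheta\F\subseteq\F$, and $(f_n)_{n\ge0}$ is independent of $\F$ with law $\mu^{\N}$.

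For a stationary random walk, every shift-invariant bounded function is almost surely an invariant function of the position at time zero; see \cite[Chapter I]{Ki}. In particular, $\vartheta$ is ergodic.

By a \emph{kernel} we mean a Borel map $\kappa:\Pc(M)\to\Pc(M)$, taken modulo $\Pi$-null sets, such that $\kappa(f\rho)=f\kappa(\rho)$ for all $f\in\supp\mu$ and almost every $\rho$. It defines an $F$-invariant measure
\[
\hat\nu_\kappa=\int\delta_\zeta\otimes\kappa(\rho_0)\,d\PP(\zeta).
\]
Under $\hat\nu_\kappa$, the sequence $(f_n)_{n\ge0}$ is independent of $\F\otimes\mathcal B_M$. So $\hat\nu_\kappa$ is the law of a stationary random walk on $\Pc(M)\times M$, and its invariant functions depend only on $(\rho_0,x)$.

We call $\kappa$ \emph{ergodic} if $\hat\nu_\kappa$ is ergodic. In that case the invariant function $\kappa(\rho_0)(\{x\})$ is almost surely constant. Hence $\kappa(\rho)$ is either almost surely non-atomic or almost surely finitely supported. We call $\kappa$ \emph{non-atomic} or \emph{atomic} accordingly.

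The identity map is a kernel. The ergodic components of $\hat\nu_{\mathrm{id}}$ are its conditional measures given an invariant function $t(\rho_0,x)$. Since $\PP$ is ergodic, almost all of them project to $\PP$. The conditional law of $x$ given $\zeta$ is $\rho_0$, so the conditional law of $x$ given $\zeta$ and $t$ depends only on $\rho_0$ and $t$. The components are therefore of the form $\hat\nu_{\kappa_t}$ with $\kappa_t$ an ergodic kernel. Writing $\tau$ for the law of $t$, we have
\begin{equation}\label{eq:decomp}
\rho=\int\kappa_t(\rho)\,d\tau(t)\qquad\text{for $\Pi$-almost every }\rho .
\end{equation}

\smallskip
\emph{Step 2: the constant kernel $m$ is ergodic.}
A bounded invariant function for $\PP\otimes m$ has the form $\phi(\rho_0,x)$. The functions $u_\rho=\phi(\rho,\cdot)$ satisfy $u_{f\rho}=U_fu_\rho$. So the law of $u_\rho$ is a stationary measure on a bounded subset of $L^2(m)$. By Proposition~\ref{prop:const}, almost every $u_\rho$ is constant. Then $\phi$ is an invariant function of $\rho_0$ alone, and is therefore constant. Thus $\PP\otimes m$ is ergodic. In particular, $m$ is an ergodic stationary measure on $M$.

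\smallskip
\emph{Step 3: almost every $\kappa_t$ is non-atomic.}
Let $\kappa\ne\kappa'$ be ergodic kernels. The measures $\hat\nu_\kappa$ and $\hat\nu_{\kappa'}$ are mutually singular and have the same projection to $\Omega$. So $\kappa(\rho)$ and $\kappa'(\rho)$ are almost surely mutually singular, and have no common atom. The stationary measure $\int\kappa(\rho)\otimes\kappa'(\rho)\,d\Pi$ thus gives no mass to $\Delta$. By Proposition~\ref{prop:sep}(ii),
\begin{equation}\label{eq:repel}
\int\kappa(\rho)\otimes\kappa'(\rho)(\Delta_r)\,d\Pi(\rho)\le C_0r^\alpha\qquad(r>0).
\end{equation}

Suppose that there were uncountably many atomic ergodic kernels. Convergence in $\Pi$-measure makes the set of kernels a separable metric space. So some atomic ergodic kernel $\kappa$ is a limit of ergodic kernels $\kappa^{(j)}\ne\kappa$. Apply \eqref{eq:repel} to $\kappa$ and $\kappa^{(j)}$. Lower semicontinuity and Fatou's lemma give
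\[
\int\kappa(\rho)\otimes\kappa(\rho)(\Delta_r)\,d\Pi(\rho)\le C_0r^\alpha\qquad(r>0).
\]
Letting $r\to0$ contradicts the fact that $\kappa$ is atomic.

So there are only countably many atomic ergodic kernels. None of them has positive weight in \eqref{eq:decomp}, because almost every $\rho$ is non-atomic. This proves the claim.

\smallskip
\emph{Step 4: every non-atomic ergodic kernel $\kappa$ equals $m$.}
By \ref{E1}, Markov's inequality and the Borel--Cantelli lemma, there is $c>0$ such that every nonzero vector $v$ satisfies
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}\frac1n\log|f_{n-1}\cdots f_0v|\ge c\qquad\text{for $\mu^{\N}$-almost every }(f_n)_{n\geq0}.
\end{equation}
Hence $\hat\nu_\kappa$ has $\lambda^+\ge c$. Since area is preserved, $\lambda^-=-\lambda^+$. If $E^s$ were $\F\otimes\mathcal B_M$-measurable, it would be independent of $(f_n)_{n\ge0}$. Then \eqref{eq:growth} would show that stable vectors grow, which is absurd. By Theorem~\ref{thm:BRH}(i), $\hat\nu_\kappa$ is fiberwise SRB.

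The barycenter $\bar\kappa=\int\kappa(\rho)\,d\Pi$ is a non-atomic ergodic stationary measure on $M$. By \eqref{eq:growth} again, its exponents are non-zero and its stable direction does not depend on the point alone. Theorem~\ref{thm:BRH}(ii) gives $\bar\kappa\ll m$, so $\bar\kappa=m$ by Step 2. Under $\hat\nu_\kappa$, the pair $((f_n)_{n\ge0},x)$ therefore has law $\mu^{\N}\otimes m$. In particular, it almost surely belongs to the set $\mathcal R$ of (AC).

We finish with the Hopf argument. Let $\mathcal G\subseteq\Omega\times M$ be the set of points whose forward $F$-orbit equidistributes for $\hat\nu_\kappa$. It has full $\hat\nu_\kappa$-measure, and each fiber $\mathcal G_\zeta$ is a union of stable manifolds. The stable and unstable directions are almost surely distinct. So, by the SRB property, for almost every $\zeta$ some unstable curve contains a set $S\subseteq\mathcal G_\zeta$ that satisfies the hypotheses of (AC). Hence $m(\mathcal G_\zeta)>0$ for almost every $\zeta$, and $\PP\otimes m(\mathcal G)>0$. By Step 2, $\PP\otimes m$-almost every forward orbit equidistributes for $\PP\otimes m$. It follows that $\hat\nu_\kappa=\PP\otimes m$, that is, $\kappa=m$.

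\smallskip
By Steps 3 and 4, $\kappa_t=m$ for almost every $t$. Then \eqref{eq:decomp} shows that $\rho=m$ for $\Pi$-almost every $\rho$. This is (R), and Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
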